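# Polynomial Diffeomorphisms of $\mathbf C^2$: Hyperbolicity from Normal Families

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Hyperbolicity of a polynomial map of $\mathbf C$ can be read off from its critical orbits. For a polynomial diffeomorphism $f$ of $\mathbf C^2$, Bedford and Smillie showed that it can be read off from the shape of the Julia sets. Their theorem [BS8, Theorem 8.3] says the following, where $X$ stands for either $J$ or $J^*$:

*The set $X$ is hyperbolic if and only if, in some neighborhood of $X$, the sets $J^+$ and $J^-$ carry Riemann surface laminations which are transverse at every point of $X$.*

In this paper we derive hyperbolicity from the laminations using Montel's Theorem and Brouwer's Fixed Point Theorem. The idea is that a limit of forward iterates of disks in $K^+$ lies in both $K^+$ and $K^-$. Such a disk must be tangent to both laminations, so its derivative at the center vanishes. This is uniform contraction.

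Let us fix the notation. By [FM], we may take $f$ to be a composition of generalized Hénon maps, of degree $d\ge2$. The closed sets $K^+$ and $K^-$ consist of the points with bounded forward and backward orbits. We set $K=K^+\cap K^-$, $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. The closure of the set of saddle points is $J^*\subset J$. Both $J$ and $J^*$ are compact and invariant. A compact set $X=f(X)$ is *hyperbolic* if over $X$ there is a continuous invariant splitting $E^s\oplus E^u$ into complex lines such that $\|Df^n|E^s\|$ and $\|Df^{-n}|E^u\|$ are at most $C\theta^n$ for $n\ge0$, where $\theta<1$. The open unit disk is $\Delta$.

The proof in [BS8] first establishes quasi-expansion, by means of an area distortion theorem and Slodkowski's extension theorem [S]. It then stratifies $J^*$ by the order of folding of the unstable manifolds and compares metrics on the strata. A further argument with currents handles $J$. The shortest earlier proof that we know is that of Bedford and Dujardin [BD, §2.2], who also obtain several generalizations. They build a metric from the Green function and the uniformizations of the unstable manifolds of saddles, and control it with the Koebe Distortion Theorem. They also need the inclination lemma and a lemma of [BLS] on perturbing tangencies.

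Our proof of hyperbolicity uses none of these tools. It involves no periodic points, Green function or auxiliary metric, and it is the same for $J$ and $J^*$. Beyond the facts just recalled, it needs only this consequence of the standard filtration (see [FM], [BS1]): for every sufficiently large closed bidisk $V$ centered at the origin,
$$f(K^+\cap V)\subset K^+\cap V,\qquad f^{-1}(K^-\cap V)\subset K^-\cap V.\tag{0.1}$$

In Section 1 we give a criterion for hyperbolicity in terms of holomorphic disks. In Section 2 we prove a topological lemma about closed sets with laminated boundary. These are combined in Section 3.

Section 3 also treats the opposite implication, which [BS8] regards as standard and does not prove. We claim nothing new for it. For $J$ we include the classical argument. For $J^*$ we reduce to the case of $J$ by a later theorem of Dujardin [D], which is used nowhere else.

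The introduction of [BS8] announces a second criterion, proved there as Corollary 8.6: *if $f$ and $f^{-1}$ are quasi-expanding and $f$ is expansive, then $J^*$ is hyperbolic.* In Section 4 we prove this directly from the definitions. A related criterion, in terms of tangencies, is given in [BGS]. No result of [BS8], [BD] or [BGS] is used below.

## §1. Disks and Uniform Contraction

In this section $X$ is a compact set with $f(X)=X$. We begin with an elementary observation, in which the lines are not assumed to be invariant, continuous or distinct.

**Lemma 1.1.** *Suppose that there are numbers $\eta_n\to0$ and complex lines $E^\pm_x\subset T_x\mathbf C^2$ such that*
$$\|Df^{n}|E^+_x\|\le\eta_n,\qquad \|Df^{-n}|E^-_x\|\le\eta_n\qquad(x\in X,\ n\ge0).\tag{1.1}$$
*Then $X$ is hyperbolic.*

**Proof.** The second inequality, applied at $f^nx$, gives $\|Df^n_x\|\ge1/\eta_n\to\infty$. Hence the subspace $\{v:\sup_{n\ge0}|Df^n_xv|<\infty\}$ is proper. It contains $E^+_x$, so it equals $E_x^+$. This description shows that $E^+$ is invariant. It also shows that $E^+$ is continuous, because (1.1) passes to limits. The same holds for $E^-$.

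Choose $N\ge1$ with $\eta_N\le1/2$. By invariance, $Df^N$ multiplies lengths by at most $1/2$ on $E^+$ and by at least $2$ on $E^-$. So the two lines are distinct, and iterating $f^N$ gives the exponential estimates. $\square$

**Proposition 1.2.** *The set $X$ is hyperbolic if the following two conditions hold.*

(a) *There are $c>0$ and a bounded set $V$ such that for each $x\in X$ there are holomorphic maps $\phi^\pm_x:\Delta\to K^\pm\cap V$ with $\phi^\pm_x(0)=x$ and $|(\phi^\pm_x)'(0)|\ge c$.*

(b) *Every holomorphic map $h:\Delta\to K$ with $h(0)\in X$ has $h'(0)=0$.*

**Proof.** Enlarge $V$ to a closed bidisk satisfying (0.1). We claim that $(f^n\circ\phi^+_x)'(0)\to0$ uniformly in $x\in X$. If not, there are maps
$$h_j=f^{n_j}\circ\phi^+_{x_j},\qquad n_j\to\infty,$$
with $|h_j'(0)|$ bounded away from zero. By (0.1) they take values in $K^+\cap V$. By Montel's Theorem a subsequence converges to a holomorphic map $h:\Delta\to K^+$, with $h(0)\in X$ and $h'(0)\ne0$.

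Fix $k\ge0$. As soon as $n_j\ge k$, the map $f^{-k}\circ h_j=f^{n_j-k}\circ\phi^+_{x_j}$ takes values in $V$. Therefore so does $f^{-k}\circ h$. Since $k$ is arbitrary, $h(\Delta)\subset K^-$. This contradicts (b) and proves the claim.

The same argument applies to $f^{-n}\circ\phi_x^-$. Since $|(\phi^\pm_x)'(0)|\ge c$, the lines spanned by these vectors satisfy (1.1). $\square$

Condition (b) has the role played in [BS8] and [BD] by the requirement that no unstable germ lie in $K$. It is also reminiscent of the criterion of [CFS], which forbids nonzero tangent vectors with bounded orbits. Normality of the iterates on leaves is already used in [BD]. The difference here is that the limit maps themselves yield the contraction.

## §2. Laminated Boundaries

In this section we prove the lemma that will give condition (b). It involves no dynamics.

A Riemann surface lamination of a set $Y\subset\mathbf C^2$ provides, around each point of $Y$, a *flow box*. This is a homeomorphism $\Phi$ from a product $T\times\Delta$ onto a relatively open subset of $Y$, such that each $\Phi(\tau,\cdot)$ is a holomorphic immersion into a leaf. By the Cauchy formula, $\partial\Phi/\partial\zeta$ is continuous in $(\tau,\zeta)$.

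The next statement corresponds to Lemma 8.2 of [BS8], which is deduced there from Slodkowski's theorem. Our proof adapts the device by which Solan and Solan [SS] derive Browder's theorem on continua of fixed points [Br] from Brouwer's theorem.

**Lemma 2.1.** *Let $F\subset\mathbf C^2$ be closed, and suppose that $\partial F$ is laminated near a point $x\in\partial F$. If $h:\Delta\to F$ is holomorphic and $h(0)=x$, then $h'(0)$ is tangent to the leaf through $x$.*

**Proof.** Suppose not, and let $e\ne0$ be tangent to that leaf at $x$. Then $(z,w)\mapsto h(z)+we$ defines local coordinates centered at $x$, in which $\{w=0\}\subset F$.

The function $w$ has a simple zero at $x$ on the leaf. By Rouché's Theorem in a flow box, the nearby leaves are therefore graphs over a common disk in the $w$-axis. Thus there is a bidisk $B=\{|z|,|w|\le r\}$ such that each $p\in B\cap\partial F$ lies on a graph
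$$\{(g_p(w),w):|w|\le r\}\subset\partial F,$$
where $g_p(w)$ is continuous in $(p,w)$.

Since $x\in\partial F$, there are points $q=(a,b)\in B- F$ arbitrarily close to $x$. Necessarily $b\ne0$. Let $[0,b]$ be the segment from $0$ to $b$, and consider the solid cylinder
$$Q=\{|z|\le r\}\times[0,b].$$
Its bottom $\{w=0\}$ lies in $F$, and its top $\{w=b\}$ contains $q$. Define
$$u(p)=a+z(p)-g_p(b)\ \text{ on }Q\cap\partial F,\qquad u(p)=a\ \text{ on the top of }Q.$$
Because $z(p)=g_p(w(p))$, the two formulas agree where both apply. By the same identity and the uniform continuity of $g$, we may fix $q$ so close to $x$ that $|u|\le r$. By Tietze's Theorem, $u$ extends to a continuous map $u:Q\to\{|z|\le r\}$.

Let $Z=\{p\in Q:u(p)=z(p)\}$. This compact set meets the top of $Q$ only at $q$. It does not meet $\partial F$, since for $p\in Z\cap\partial F$ we would have $g_p(b)=a$, and hence $q\in\partial F\subset F$. It follows that $Z\cap F$ and $Z-F$ are disjoint compact sets. Choose a continuous map $v:Q\to[0,b]$ with
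$$v=b\ \text{ on }Z\cap F,\qquad v=0\ \text{ on }Z-F.$$

By Brouwer's Theorem, the map $(u,v):Q\to Q$ has a fixed point $p$, and $p\in Z$. If $p\in F$, then $w(p)=b$, so $p=q\notin F$. If $p\notin F$, then $w(p)=0$, so $p\in F$. Both cases are absurd. $\square$

## §3. Hyperbolicity

We now combine Sections 1 and 2. The argument applies to any compact invariant subset of $J$.

**Theorem 3.1.** *Let $X\subset J$ be compact with $f(X)=X$. Suppose that for some neighborhood $\mathcal N$ of $X$ the sets $\mathcal N\cap J^\pm$ carry Riemann surface laminations $\mathcal L^\pm$ which are transverse at every point of $X$. Then $X$ is hyperbolic.*

**Proof.** We check the conditions of Proposition 1.2. Let $\Phi$ be a flow box of $\mathcal L^\pm$ around $x_0\in X$. For $x=\Phi(\tau,\zeta)$ near $x_0$ and a small fixed $s>0$, set $\phi^\pm_x(t)=\Phi(\tau,\zeta+st)$. These disks lie in a bounded part of $J^\pm\subset K^\pm$, and their derivatives at $0$ are bounded away from zero. Finitely many such neighborhoods cover $X$, which gives (a).

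Let $h:\Delta\to K$ be holomorphic with $h(0)\in X$. By Lemma 2.1, applied to $F=K^+$ and to $F=K^-$, the vector $h'(0)$ is tangent to both $\mathcal L^+$ and $\mathcal L^-$. By transversality it is zero, which gives (b). $\square$

For the opposite implication we recall the standard theory of a hyperbolic set $X$ (see [Sh]). Statements about stable manifolds also hold for unstable manifolds, with time reversed.

1. The local stable manifolds $W^s_\epsilon(x)$, $x\in X$, are holomorphic disks tangent to $E^s_x$, and they vary continuously with $x$. For $y\in W^s(x)$ we have $\|Df^n_y\|\to\infty$, since the unstable cone field extends to a neighborhood of $X$.
2. Suppose that $W^s(x)\cap W^u(x')\subset X$ for all $x,x'\in X$, so that $X$ has local product structure. Then for small $\epsilon$ the local stable manifolds laminate their union $W^s_\epsilon(X)$ near $X$. Further, by shadowing, there is a compact neighborhood $U$ of $X$ such that each point whose forward orbit stays in $U$ belongs to $W^s_\epsilon(X)$.

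The following result goes back to [BS1].

**Proposition 3.2.** *If $J$ is hyperbolic, then near $J$ the sets $J^\pm$ carry Riemann surface laminations which are transverse at every point of $J$.*

**Proof.** At an interior point of $K^+$ the derivatives $Df^n$, $n\ge0$, are bounded, by (0.1) and the Cauchy estimates. So (1) gives $W^s(x)\subset J^+$ for $x\in J$. Similarly $W^u(x)\subset J^-$. Hence (2) applies to $J$, and we take $U$ to serve for both directions of time.

We claim that every point of $J^+$ sufficiently close to $J$ has its forward orbit in $U$. Otherwise there are points $q_j\in J^+$ approaching $J$ whose orbits first leave $U$ at times $n_j\to\infty$. The points $f^{n_j}q_j\in f(U)-U$ accumulate at some $y\in J^+$ outside the interior of $U$. We have $f^{-k}y\in U$ for all $k\ge1$, so $f^{-1}y\in W^u_\epsilon(J)\subset J^-$. Thus $y\in J$, a contradiction.

It follows that $J^+$ coincides with $W^s_\epsilon(J)$ near $J$. Likewise $J^-$ coincides with $W^u_\epsilon(J)$ near $J$. These sets are laminated, and at $x\in J$ the leaves have the distinct tangents $E^s_x$ and $E^u_x$. $\square$

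**Theorem 3.3** (Bedford–Smillie)**.** *Let $X=J$ or $X=J^*$. Then $X$ is hyperbolic if and only if, for some neighborhood $\mathcal N$ of $X$, the sets $\mathcal N\cap J^\pm$ carry Riemann surface laminations which are transverse at every point of $X$.*

**Proof.** Sufficiency is Theorem 3.1. Necessity for $J$ is Proposition 3.2. For necessity when $X=J^*$, we quote the Main Theorem of [D]: *if $J^*$ is hyperbolic, then $J=J^*$.* Proposition 3.2 then applies again. $\square$

**Remark.** When $J^*$ is hyperbolic, the standard theory invoked in [BS8] supplies transverse laminations by the local stable and unstable manifolds of points of $J^*$. As pointed out in [D], it is not evident that these account for all of $J^\pm$ near $J^*$. That is the only reason for quoting [D].

## §4. Quasi-Expansion and Expansiveness

In this section we prove the second criterion of [BS8]. Its statement involves the Green functions $G^\pm$ (see [BS1]). These are continuous, nonnegative and plurisubharmonic, with $\{G^\pm=0\}=K^\pm$ and $G^\pm\circ f^{\pm1}=d\cdot G^\pm$. The set $\{G^+\le1,\ G^-\le1\}$ is compact, and we let $D$ denote its diameter.

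For a saddle point $p$, let $\psi^u_p:\mathbf C\to W^u(p)\subset K^-$ and $\psi^s_p:\mathbf C\to W^s(p)\subset K^+$ be uniformizations. They are injective immersions, and we normalize them by
$$\psi^u_p(0)=\psi^s_p(0)=p,\qquad \max_{|\zeta|\le1}G^+\circ\psi^u_p=\max_{|\zeta|\le1}G^-\circ\psi^s_p=1.$$
Then $f\circ\psi^u_p(\zeta)=\psi^u_{fp}(\lambda_p\zeta)$ for some $\lambda_p\in\mathbf C$. Following [BS8], $f$ is *quasi-expanding* if $|\lambda_p|\ge\kappa>1$ for all saddles $p$. In that case, for $n\ge0$,
$$f^n\circ\psi^u_p(\zeta)=\psi^u_{f^np}(\lambda_{p,n}\zeta),\qquad|\lambda_{p,n}|\ge\kappa^n.\tag{4.1}$$
The map $f$ is *expansive* on $J^*$ if there is $\epsilon>0$ such that $\sup_{n\in\mathbf Z}|f^nx-f^ny|>\epsilon$ for all distinct $x,y\in J^*$.

We use two further facts.

1. For each saddle $p$ we have $W^s(p)\cap W^u(p)\subset J^*$ (see [BLS, §9]).
2. An isolated zero of a holomorphic map $\Theta$ from a domain in $\mathbf C^2$ to $\mathbf C^2$ has a multiplicity $m\ge1$, and $m=1$ exactly when $\det D\Theta\ne0$ there. In any small ball about the zero, every holomorphic map sufficiently close to $\Theta$ has $m$ zeros, counted with multiplicity (see [GH, Chapter 5, §2]).

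The idea of contradicting expansiveness by counting intersections comes from [BS8, Theorem 8.5]. We apply it to the two manifolds of a single saddle, where one transverse intersection is known in advance. This bounds a determinant from below, and no stratification of $J^*$ is needed.

**Theorem 4.1** (Bedford–Smillie)**.** *If $f$ and $f^{-1}$ are quasi-expanding, and $f$ is expansive on $J^*$, then $J^*$ is hyperbolic.*

**Proof.** Take one $\kappa$ for both $f$ and $f^{-1}$. For $n\ge0$, the map $f^{-n}\circ\psi^u_p$ sends $\Delta$ into $K^-\cap\{G^+\le1\}$. The Schwarz Lemma gives
$$|f^{-n}\psi^u_p(\zeta)-f^{-n}p|\le D|\zeta|\qquad(\zeta\in\Delta,\ n\ge0).\tag{4.2}$$
Applying $G^+$ to (4.1) gives
$$\max_{|\zeta|\le\kappa^{-n}}G^+\circ\psi^u_p\ge d^{-n}\qquad(n\ge1).\tag{4.3}$$
The corresponding estimates hold for $\psi^s_p$, with $f^n$ and $G^-$.

We claim that there is $c>0$ such that for all saddles $p$,
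$$\big|\det\big((\psi^u_p)'(0),(\psi^s_p)'(0)\big)\big|\ge c.\tag{4.4}$$
Suppose instead that the determinant tends to zero along saddles $p_j$. By Montel's Theorem we may assume that $\psi^u_{p_j}\to\psi^u$ and $\psi^s_{p_j}\to\psi^s$ locally uniformly on $\Delta$. The maps
$$\Theta_j(\zeta,\xi)=\psi^u_{p_j}(\zeta)-\psi^s_{p_j}(\xi)$$
then converge on $\Delta^2$ to a map $\Theta$ with $\Theta(0)=0$ and $\det D\Theta(0)=0$.

This zero is isolated. Otherwise $\Theta$ vanishes along a nonconstant holomorphic curve $t\mapsto(\zeta(t),\xi(t))$ through the origin. By symmetry we may suppose that $\zeta(t)$ is nonconstant, so that its values cover a neighborhood of $0$. Since $\psi^u(\zeta(t))=\psi^s(\xi(t))\in K^+$, the function $G^+\circ\psi^u$ vanishes near $0$. This is impossible, because (4.3) passes to the limit $\psi^u$.

So the origin is a zero of $\Theta$ of multiplicity at least 2. It is a simple zero of each $\Theta_j$, since $p_j$ is a saddle. Given $0<\rho<1$, it follows that for large $j$ the map $\Theta_j$ has a zero $(\zeta,\xi)\ne(0,0)$ with $|\zeta|,|\xi|<\rho$. The point $q=\psi^u_{p_j}(\zeta)=\psi^s_{p_j}(\xi)$ belongs to $J^*$, and it differs from $p_j$ by injectivity. By (4.2) and its stable counterpart,
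$$|f^nq-f^np_j|\le D\rho\qquad\text{for all }n\in\mathbf Z.$$
For small $\rho$ this contradicts expansiveness, which proves (4.4).

By (4.2) and its counterpart, both vectors in (4.4) have length at most $D$. Hence both have length at least $c/D$. Differentiating (4.1) and its counterpart at the origin, we find that for every saddle $p$,
$$\|Df^{n}|E^s_p\|\le c^{-1}D^2\kappa^{-n},\qquad\|Df^{-n}|E^u_p\|\le c^{-1}D^2\kappa^{-n}.$$
For $x\in J^*$, choose saddles converging to $x$ along which $E^s_p$ and $E^u_p$ converge, and call the limits $E^+_x$ and $E^-_x$. These lines satisfy the same estimates, so $J^*$ is hyperbolic by Lemma 1.1. $\square$
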